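# A greedy-algorithm proof that P ≠ NP ∩ coNP for infinite time Turing machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deolalikar, Hamkins and Schindler proved that $P\subsetneq NP\cap\mathrm{co}NP$ for infinite time Turing machines. We give an elementary proof using the following problem: given a graph on the ordinal $\omega^\omega+1$, does the greedy independent set contain the last vertex? Either answer can be verified in $\omega$ steps, but every polynomial-time machine errs on some graph. The same argument gives the separation at every level from $\omega+2$ up to, but excluding, $\omega_1^{ck}$. We also give a short proof of the companion result $NP\cap\mathrm{co}NP=\Delta^1_1$.

## 1. Introduction

### Definitions and statement

An infinite time Turing machine [HL] has a finite program, finitely many one-way binary tapes, and a head that scans one column of cells. Its input is a real $x\in2^\omega$. A witness $y\in 2^\omega$, if present, is on a separate tape, and all other cells start at 0.

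Successor steps are classical. At a limit stage the head returns to the first column, the machine enters a special limit state, and each cell takes the lim sup of its earlier values. The machine *halts at time $t$* if the step taken at stage $t$ enters the accept or reject state.

The complexity classes are those of [S, DHS]. Let $A\subseteq 2^\omega$.

- $A\in P_\alpha$ if, for some $\beta<\alpha$, some machine decides $A$ and halts before time $\beta$ on every input.
- $A\in NP_\alpha$ if, for some $\beta<\alpha$, some machine $M$ halts before time $\beta$ on every pair $(x,y)$, and $A=\{x:\exists y\ M\text{ accepts }(x,y)\}$.
- $P=P_{\omega^\omega}$ and $NP=NP_{\omega^\omega}$. The prefix "co" denotes the class of complements.
- $P^+$ and $NP^+$ are defined with the time bound $\omega_1^x$ in place of $\beta$.

Here $\omega_1^x$ is the least ordinal not computable from $x$, and $\omega_1^{ck}$ is the least noncomputable ordinal.

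**Theorem** (Deolalikar, Hamkins and Schindler [DHS, Theorems 1, 2, 5 and 10]).

**(a)** *$P\subsetneq NP\cap\mathrm{co}NP$. More generally, $P_\alpha\subsetneq NP_\alpha\cap\mathrm{co}NP_\alpha$ whenever $\omega+2\le\alpha<\omega_1^{ck}$.*

**(b)** *$NP_\alpha=NP^+=\Sigma^1_1$ whenever $\omega+2\le\alpha\le\omega_1^{ck}+1$. In particular, $NP\cap\mathrm{co}NP$ is the class $\Delta^1_1$ of hyperarithmetic sets.*

Part (a) is the main theorem of [DHS] in its sharp form. We prove both parts. We do not treat the further results of [DHS] on larger time bounds.

### Earlier proofs

Schindler [S] proved $P\ne NP$ by observing that $\Sigma^1_1$ sets can be verified in $\omega$ steps.

The simplest published proof of $P\ne NP\cap\mathrm{co}NP$ that I know is the original one. It numbers the programs and diagonalizes to show that the halting problem for time $\omega^\omega$ is not in $P$. It then codes transfinite computations by reals, observes that correctness of such a code is arithmetic uniformly in the program, and applies the theorem that arithmetic sets are decidable before time $\omega^2$ [HL, Theorem 2.6].

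For the sharp form, [DHS] add three ingredients: an arithmetic truth set as a further witness, a clocked universal machine, and the theorem $P_{\omega_1^{ck}}=\Delta^1_1$ [HL, Theorem 2.7]. The survey [CH] describes the same route.

One can also assemble a proof from Schindler's observation, a bound on the Borel ranks of sets in $P$ (compare the introduction of [HW]), and the hyperarithmetic hierarchy theorem. That moves the work into the rank bound and the cited descriptive set theory.

### What is new

The new contribution is the separating problem and the resulting proof of (a), which relies on no cited result.

| | In [DHS] | Here |
|---|---|---|
| Separating set | A bounded halting problem | A graph problem |
| Witness | A coded transfinite computation and, for time $\omega$, its arithmetic truth set | A set of vertices |
| Verification | Arithmetize the computation, then check arithmetic truth | Look up edges |
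| Sharp form | Further arguments and $P_{\omega_1^{ck}}=\Delta^1_1$ | The same proof |

The saving has a single source. In [DHS], the description of a computation belongs to the upper bound, so a machine must be able to decode and check it. Here it belongs to the lower bound, where it only has to exist. Program numbers, universal machines and definability therefore all disappear from the separation.

The tools have familiar origins. Simulating machines by circuits is classical [L]. The finite greedy independent set problem is P-complete [C], and reading its vertices as NOR gates is the standard reduction [GHR]. The link between countable circuits and Borel sets goes back to Sipser [Si]; see [Le] for recent work. Our diagonal step is in the spirit of Lebesgue's proof of the Borel hierarchy theorem. The flashing flag below comes from [HL] and is also used in [DHS].

## 2. Two observations about the machines

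**Infinitely many tests take $\omega$ steps.** Suppose an ordinary Turing program, reading $x$ and $y$, performs tests number $0,1,2,\ldots$ in turn. Each test either passes in finite time or runs forever. A failed check is treated as running forever.

Reserve the first scratch cell as a flag, and switch it on and off after each passed test. At stage $\omega$ the flag is 1 exactly when all tests have passed. So a machine that always halts at time $\omega$ decides whether all the tests pass.

**Cell values obey two rules.** Fix a machine $M$. For bookkeeping, add two cells $\mathrm{acc}$ and $\mathrm{rej}$, initially 0. The step that accepts or rejects sets the corresponding cell to 1, and afterwards no cell changes. Let $c_t(j)$ be the value of cell $j$ at stage $t$.

- **(S)** If $t=\lambda+k$, where $\lambda$ is zero or a limit and $1\le k<\omega$, then $c_t(j)$ is a Boolean function of finitely many values $c_\lambda(i)$. The function does not depend on the input.
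- **(L)** If $t$ is a limit, then $c_t(j)=1$ if and only if for every $r<t$ there is $s\in[r,t)$ with $c_s(j)=1$.

Rule (L) is the lim sup rule. For (S), consider stage $\lambda$. If $\mathrm{acc}$ or $\mathrm{rej}$ is 1, nothing changes. Otherwise the head is on the first column in a known state, and in $k$ steps it visits only cells in the first $k$ columns.

## 3. The separation

Fix a computable limit ordinal $\beta$ and put $\theta=(\omega+\omega)\cdot\beta$. For $P$ itself, take $\beta=\omega^\omega$, which gives $\theta=\omega^\omega$.

The *greedy set* of a graph on the vertex set $\theta+1$ is the unique set $K$ satisfying the recursion

$$
v\in K\iff v\text{ has no neighbour }u<v\text{ with }u\in K. \tag{1}
$$

List the vertices without repetition as $w_0,w_1,\ldots$, so that the relation $w_m<w_n$ is computable. List the unordered pairs of distinct vertices computably and without repetition as $e_0,e_1,\ldots$. A real $x$ then describes the graph with edge set $\{e_n:x(n)=1\}$. Define

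$$
G_\beta=\{x:\ \theta\text{ belongs to the greedy set of the graph }x\}.
$$

**Lemma 1.** *$G_\beta\in NP_{\omega+2}\cap\mathrm{co}NP_{\omega+2}$.*

*Proof.* Read the witness $y$ as the set $Y=\{w_n:y(n)=1\}$. Test number $n$ is as follows.

- If $w_n\in Y$, check that $w_n$ is not adjacent to any $w_m\in Y$ with $m<n$.
- If $w_n\notin Y$, search for a neighbour $u<w_n$ with $u\in Y$.

All tests pass exactly when $Y$ is independent and every vertex outside $Y$ has a smaller neighbour in $Y$. This says that $Y$ satisfies (1), that is, $Y$ is the greedy set. To verify $x\in G_\beta$, first check that $\theta\in Y$ and then run the tests. To verify $x\notin G_\beta$, first check that $\theta\notin Y$ instead. ∎

**Lemma 2.** *For every machine $M$ there is a real $x$ such that*

$$
x\in G_\beta\iff M\text{ does not accept }x\text{ before time }\beta.
$$

*Proof.* Give a vertex the value 1 if it is in the greedy set, and 0 otherwise. By (1), each vertex is a NOR gate whose inputs are its smaller neighbours. In particular, vertex 0 always has value 1. We build a graph that simulates $M$ running on that same graph.

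Split $\theta$ into consecutive intervals $I_t$, for $t<\beta$, each consisting of two halves of order type $\omega$. By recursion on $t$, we choose the smaller neighbours of the vertices in $I_t$. We also name a vertex $[t,j]\in I_t$ to represent each cell $j$ at stage $t$.

*Stage 0.* Choose distinct positive integers $v_0,v_1,\ldots$ such that $\{0,v_i\}=e_{p(i)}$ with $p(i)>i$. This is possible because there are infinitely many positive integers to choose from. Let $v_i$ represent input cell $i$, and leave the pairs $\{0,v_i\}$ undecided for now. Join vertex $\omega$ to vertex 0, so that it has value 0, and let it represent all the other cells.

*Successor stages $t=\lambda+k$.* Every Boolean function of finitely many variables is computed by a finite circuit of NOR gates. For each cell $j$, take such a circuit for the function in (S), with the vertices $[\lambda,i]$ as inputs. Call its output gate $[t,j]$. Place these countably many finite circuits one after another in the first half of $I_t$, with each gate after its inputs and joined to them.

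*Limit stages $t$.* For each of the countably many pairs $(r,j)$ with $r<t$, take a new vertex $g_{r,j}$ in the first half of $I_t$. Join it to all $[s,j]$ with $r\le s<t$. For each $j$, take a new vertex $[t,j]$ in the second half and join it to all $g_{r,j}$ with $r<t$. Then $[t,j]$ has value 1 exactly when every $g_{r,j}$ has value 0. This means that for every $r<t$, some $[s,j]$ with $r\le s<t$ has value 1, which is rule (L).

*The last vertex.* Join $\theta$ to all the vertices $[t,\mathrm{acc}]$ with $t<\beta$.

Add no other edges, except possibly the undecided pairs. This fixes every bit of $x$ other than the bits $x(p(i))$. Define those, in increasing order of position, by

$$
x(p(i))=1-x(i).
$$

This is a valid recursion because $p$ is injective and $p(i)>i$.

The only possible smaller neighbour of $v_i$ is 0, so $v_i$ has value $1-x(p(i))=x(i)$. Thus the vertices $[0,j]$ carry the initial cell values of $M$ on input $x$. By (S), (L) and induction on $t$, each $[t,j]$ has the value $c_t(j)$ of that computation.

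Hence $\theta$ has value 1 exactly when $c_t(\mathrm{acc})=0$ for all $t<\beta$. Since $\beta$ is a limit, this says that $M$ does not accept $x$ before time $\beta$. ∎

**Proof of (a).** A machine can ignore its witness, and its two halting states can be exchanged. So $P_\alpha\subseteq NP_\alpha\cap\mathrm{co}NP_\alpha$.

Given $\omega+2\le\alpha<\omega_1^{ck}$, choose a computable limit ordinal $\beta\ge\alpha$. By Lemma 1, $G_\beta\in NP_\alpha\cap\mathrm{co}NP_\alpha$. By Lemma 2, no machine that always halts before time $\beta$ decides $G_\beta$. So $G_\beta\notin P_\alpha$. ∎

**Remark.** Lemma 2 also holds if $M$ has an arbitrary real as an oracle on an extra tape. At stage 0, represent each oracle cell by vertex 0 if it holds 1, and by vertex $\omega$ if it holds 0. Thus $G_{\omega^\omega}$ lies outside $P$ relative to every real. The separating set of [DHS] lacks this property, since it is a set of integers and can serve as its own oracle.

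## 4. The identification of NP

For (b) we use two textbook facts about the lightface class $\Sigma^1_1$ (see [R, Chapter 16]).

- It contains the arithmetic relations and is closed under finite unions and intersections, number quantifiers, and existential real quantifiers.
- Every $\Sigma^1_1$ set of reals has the form $\{x:\exists f\in\mathbb N^{\mathbb N}\ \forall n\ R(x{\restriction}n,f{\restriction}n)\}$ with $R$ computable.

**Proof of (b).** Since $\omega_1^{ck}\le\omega_1^x$ for all $x$, the definitions give $NP_{\omega+2}\subseteq NP_\alpha\subseteq NP^+$ for the stated $\alpha$. Two inclusions remain.

*$\Sigma^1_1\subseteq NP_{\omega+2}$.* This is Schindler's argument [S]. Take $R$ as above, and read the witness as $y=0^{f(0)}1\,0^{f(1)}1\cdots$. Test number $n$ searches for the first $n$ ones of $y$, recovers $f{\restriction}n$, and checks $R(x{\restriction}n,f{\restriction}n)$. All tests pass exactly when $y$ codes a function $f$ witnessing membership of $x$.

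*$NP^+\subseteq\Sigma^1_1$.* Let $M$ witness $A\in NP^+$, and let $\prec$ be a well-ordering of $\mathbb N$. Regard each integer as the stage given by its rank in $\prec$. A *run along $\prec$ on $(x,y)$* is an array of bits $(c_n(j))$ that has the correct initial row and obeys (S) and (L). By induction there is exactly one such array, and it records the true computation.

Being a run is an arithmetic condition on $(c,\prec,x,y)$. Indeed, "least element", "limit" and "$k$-th successor" are arithmetic in $\prec$. The function in (S) can be computed from $j$, $k$ and whether $\lambda=0$, by simulating $k$ steps of $M$.

Let $\prec^x_e$ be the $e$-th binary relation on $\mathbb N$ that is computably enumerable in $x$. Any such relation that linearly orders $\mathbb N$ is computable from $x$. So the well-orderings of $\mathbb N$ in this list have exactly the infinite order types below $\omega_1^x$.

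Now $M$ halts on $(x,y)$ before time $\omega_1^x$. It therefore accepts if and only if none of the runs along these well-orderings shows a rejection. Hence

$$
x\in A\iff\exists y\,\forall e\,
\left[
\begin{array}{l}
\prec^x_e\text{ is not a well-ordering of }\mathbb N,\ \text{ or}\\
\text{some run along }\prec^x_e\text{ on }(x,y)\text{ has }\mathrm{rej}=0\text{ in every row}
\end{array}
\right].
$$

The first alternative says that $\prec^x_e$ is not a linear order of $\mathbb N$ or has an infinite descending sequence. Both alternatives are therefore $\Sigma^1_1$, and so is $A$.

Taking complements gives $\mathrm{co}NP=\Pi^1_1$, and so $NP\cap\mathrm{co}NP=\Delta^1_1$. ∎

The displayed formula replaces the levels of $L[x,y]$ and Kleene's theorem on hyperarithmetic quantification that [DHS] use for $NP^+$.

Finally, as in [DHS], part (b) shows that the separation stops at $\omega_1^{ck}$. Hamkins and Lewis proved that $P_{\omega_1^{ck}}=\Delta^1_1$ [HL, Theorem 2.7], a result we have not used so far. Together with (b), it gives

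$$
\Delta^1_1=P_{\omega_1^{ck}}\subseteq P_{\omega_1^{ck}+1}\subseteq P^+\subseteq NP^+\cap\mathrm{co}NP^+=\Delta^1_1 .
$$

Thus $P^+=NP^+\cap\mathrm{co}NP^+$, and $P_\alpha=NP_\alpha\cap\mathrm{co}NP_\alpha$ for $\alpha=\omega_1^{ck}$ and $\alpha=\omega_1^{ck}+1$.
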